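\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\Pp{{\mathbb P}}
\newcommand\KK{{\mathcal K}}
\newcommand\GG{{\mathcal G}}
\newcommand\UU{{\mathcal U}}
\newcommand\DD{{\mathcal D}}
\renewcommand\SS{{\mathcal S}}
\newcommand\TT{{\mathsf T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Global dynamics of the kinetic FitzHugh-Nagumo system]
{On the global dynamics of a kinetic FitzHugh-Nagumo model of neuronal network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the McKean-Vlasov equation for noisy FitzHugh-Nagumo neurons with electrical
synapses. For arbitrary neuron parameters, and above a connectivity threshold independent
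of the noise, we prove that there are at most three stationary solutions and that every
solution obeys the Poincar\'e-Bendixson alternative. When an explicit planar system is
structurally stable, we count the stationary and periodic solutions and show that every
solution converges exponentially fast to one of them. We then prove that this
classification cannot extend to all connectivities: on an open set of parameters the
equation has positive topological entropy.
\end{abstract}

\maketitle
\tableofcontents

\textbf{Keywords}: FitzHugh-Nagumo, neuronal network, Poincar\'e-Bendixson theorem, chaos.

\textbf{AMS Subject Classification}: 35Q84, 35B40, 37C29, 60H10, 92C20.

\section{Introduction}

In a large network of FitzHugh-Nagumo (FhN) neurons coupled by gap junctions, the
distribution $f_t$ of the voltage $v$ and the adaptation $x$ solves
\begin{equation}\label{eq:FhN}
\partial_tf=\partial_x\big((ax-bv)f\big)
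+\partial_v\Big(\big(v(v-\lambda)(v-1)+x+I_0+\eps(v-{\textstyle\int} vf)\big)f\Big)
+\frac{\sigma^2}2\partial^2_{vv}f .
\end{equation}
Here $a,b>0$ and $\lambda,I_0\in\R$ describe one cell, $\sigma>0$ is the noise level and
$\eps>0$ is the connectivity. The coupling pulls each voltage towards the mean, as in
\cite{QT,LP2,FV}. (The first arXiv version of \cite{MQT} prints the opposite sign.)

Mischler, Qui\~ninao and Touboul \cite{MQT} proved that for small $\eps$ there is a unique
stationary solution, which is exponentially stable. For larger $\eps$ they observed
multistability and oscillations numerically, and left their proof open. We address the
global form of this question: what are the possible long-time behaviours of an arbitrary
solution? For large $\eps$ they turn out to be those of a planar flow. One would like the
same to be true for every $\eps$, and we show that it is not.

\subsection{Overview of earlier work}
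In the weakly connected regime, quantitative rates have been obtained from Harris' theorem
(see the survey \cite{Yoldas}), and Colombani and Le Bris \cite{CLB} proved uniform in time
propagation of chaos. The limit $\eps\to\infty$ was studied by Qui\~ninao and Touboul
\cite{QT} and by Blaustein and Filbet \cite{BF}. They showed that solutions concentrate,
which does not determine their limit sets at fixed $\eps$.

The closest result is due to Lu\c con and Poquet \cite{LP2}; see \cite{LP1,LP3} for
elliptic models. After a change of time, their regime is $\eps\to\infty$ with
$\sigma^2/\eps$ fixed. If the planar system \eqref{eq:ODE} below has a stable cycle, they
construct a periodic solution which attracts the data at distance $O(1/\eps)$ from it,
under a sixth moment bound. They note that stable equilibria can be treated in the same
way. Recently, Faugeras and Veltz \cite{FV} proved a local centre manifold theorem and a
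principle of linearised stability, with noise on both variables, and computed bifurcation
diagrams. These results are local in phase space. Ours concern all initial data, cover both
fixed $\sigma$ and fixed $\sigma^2/\eps$, and, in Theorem~\ref{th:PB}, need no
hyperbolicity. Complex collective oscillations were found numerically in Gaussian moment
closures of FhN networks \cite{Zaks}. We know of no earlier proof of chaotic dynamics for
\eqref{eq:FhN}.

Several of our tools are borrowed. The separation of the mean from the centred process, the
synchronous coupling and the comparison with an Ornstein-Uhlenbeck process follow
\cite{LP2,BF}. Proving a Poincar\'e-Bendixson theorem by embedding limit sets in the plane
is an idea of R.~A.~Smith (see \cite{Smith}) and of Mallet-Paret and H.~L.~Smith
\cite{MPS}. Our chaotic solutions come from Shilnikov's saddle-focus mechanism \cite{Shil},
with the covariance in the role of the focus, combined with Melnikov's method.

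\subsection{Organization of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:estim} shows that for large
$\eps$ the mean solves a planar system up to a small term with fading memory.
Section~\ref{sec:strong} classifies the limit sets. Section~\ref{sec:chaos} constructs the
chaotic solutions, using a nondegeneracy property proved in Appendix~\ref{app}.
Section~\ref{sec:open} lists open problems.

\section{Summary of the main results}\label{sec:main}

\subsection{Functional spaces and norms}
We translate $v$ by $(1+\lambda)/3$ and $x$ by $b(1+\lambda)/(3a)$. Then \eqref{eq:FhN} is
the equation for the law of
\begin{equation}\label{eq:SDE}
dv=\big(F(v)-x-\eps(v-\E v)\big)dt+\sigma\,dB,\qquad dx=(bv-ax)\,dt,
\end{equation}
where $F(v)=Lv-v^3+I$, $L=(\lambda^2-\lambda+1)/3$, and $I$ is $-I_0$ plus a constant.
We work in the set $\mathcal P_4$ of probability measures with finite fourth moment. We
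equip it with the quadratic Wasserstein distance $W$ for the norm $|(v,x)|^2=v^2+x^2/b$.
For $f_0\in\mathcal P_4$, \eqref{eq:SDE} has a unique strong solution, and
$\E\sup_{t\le T}|(v_t,x_t)|^4<\infty$ for all $T$ \cite[Theorem 3.3]{RST}. A
\emph{solution} is the law $f_t$ of such a process, and $\omega(f_0)$ is its set of limit
points as $t\to\infty$. We write
$$
\pi f=z=(m,y)=(\E v,\E x),\qquad \tilde v=v-m,\quad \tilde x=x-y,\qquad
\theta=\frac{\sigma^2}{2\eps}.
$$
The reference planar system, which appears in \cite{LP1,LP2}, is
\begin{equation}\label{eq:ODE}
z'=\Phi_\theta(z):=\big(F(m)-3\theta m-y,\ bm-ay\big).
\end{equation}

\subsection{Main results}

\begin{theo}\label{th:PB}
For any $a,b>0$ and $\lambda,I_0\in\R$ there is $\eps^*$ such that the following holds for
all $\eps\ge\eps^*$ and all $\sigma>0$.
\begin{itemize}
\item[(i)] There are at most three stationary solutions.
\item[(ii)] For every $f_0\in\mathcal P_4$, the set $\omega(f_0)$ is nonempty and compact.
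Either it is a periodic orbit, or each orbit in it converges to stationary solutions as
$t\to\pm\infty$.
\end{itemize}
\end{theo}

\begin{theo}\label{th:MS}
Let $\theta_0\ge0$. Assume that the chain recurrent set of $\Phi_{\theta_0}$ consists of
finitely many hyperbolic equilibria and cycles $\Gamma_1,\dots,\Gamma_N$. There is
$\gamma>0$ such that the following holds when $\eps$ is large and $|\theta-\theta_0|$ is
small.
\begin{itemize}
\item[(i)] There are exactly $N$ stationary or periodic orbits $\GG_1,\dots,\GG_N$. The
set $\pi\GG_i$ is close to $\Gamma_i$, and $\GG_i$ is stationary if and only if $\Gamma_i$
is an equilibrium.
\item[(ii)] For every $f_0\in\mathcal P_4$ there are a solution $G_t$ in one of the
$\GG_i$ and a constant $C$ such that $W(f_t,G_t)\le Ce^{-\gamma t}$ for all $t\ge0$.
\item[(iii)] Let $\Gamma_i$ be attracting, let $\mathcal B$ be a compact subset of its
basin, and let $R_0>0$. If $1/\eps+|\theta-\theta_0|$ is small in terms of $\mathcal B$ and
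$R_0$, then $\GG_i$ attracts every $f_0$ with $\pi f_0\in\mathcal B$ and
$\int|(v,x)|^4f_0\le R_0$.
\end{itemize}
\end{theo}

The hypothesis holds under the Andronov-Pontryagin conditions: all equilibria and cycles
are hyperbolic and there is no saddle connection \cite{GH}. For fixed $\sigma$ one takes
$\theta_0=0$, so that \eqref{eq:ODE} is the isolated neuron. Part (a) below is a global
version, at strong connectivity, of the stability theorem of \cite{MQT}. Parts (b) and (c)
establish multistability and oscillations.

\begin{cor}\label{cor}
In each of the following cases, for $\eps$ large, every solution converges exponentially
fast to one of the listed solutions.
\begin{itemize}
\item[(a)] If $L<\min(a,b/a)$, there is exactly one stationary solution. The threshold on
$\eps$ does not depend on $\sigma$.
\item[(b)] If $\sigma$ is fixed, $L<a$ and $27I^2<4(L-b/a)^3$, there are exactly three
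stationary solutions.
\item[(c)] If $\sigma$ is fixed, $I=0$ and $a<L<b/a$, there are exactly one stationary
solution and one periodic orbit.
\end{itemize}
\end{cor}

The lower bound on $\eps$ cannot be removed from Theorem~\ref{th:PB}(ii).

\begin{theo}\label{th:chaos}
Fix $\lambda\in\R$ and $\eps_1>0$. There is a nonempty open set of parameters
$(a,b,I_0,\sigma,\eps)$, with $\eps<\eps_1$, for each of which there are disjoint compact
intervals $J_0,J_1\subset(0,\infty)$ with the following property. For every sequence
$(i_j)\in\{0,1\}^{\mathbb N}$ there is a Gaussian datum $f_0$ for which the successive
upcrossing times $\tau_1<\tau_2<\cdots$ of the level $0$ by $m$ satisfy
$$\tau_{j+1}-\tau_j\in J_{i_j}\qquad\text{for all }j\ge1.$$
The semiflow has positive topological entropy on a compact forward invariant set, and some
$\omega(f_0)$ contains no stationary solution and is not a periodic orbit. The same
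conclusions hold with $\sigma^2=2$, as in \cite{MQT}, for a nonempty open set of
$(a,b,\lambda,I_0,\eps)$.
\end{theo}

\subsection{Other notations}
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, $e_1=(1,0)$ and
$k=\eps-L$. For two solutions $f,\bar f$, the prefix $\delta$ denotes a difference, as in
$\delta z=z-\bar z$. In Sections~\ref{sec:estim} and~\ref{sec:strong}, constants are
independent of $\eps$ and $\sigma$ unless stated otherwise.

\section{Analysis of the nonlinear evolution equation}\label{sec:estim}

Drive two solutions by the same Brownian motion, starting from an optimal coupling. Put
$\mu=\delta m$, $u=\delta\tilde v$ and $q=v^2+v\bar v+\bar v^2\ge\frac34v^2$. Since
$\delta F(v)=(L-q)(\mu+u)$,
\begin{equation}\label{eq:sync}
\frac12\frac d{dt}\E|(\delta v,\delta x)|^2
=L\mu^2-k\,\E u^2-\E\big[q(\mu+u)^2\big]-\frac ab\E(\delta x)^2 .
\end{equation}
In particular $W(f_t,\bar f_t)\le e^{Lt}W(f_0,\bar f_0)$.

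\subsection{A priori bounds}

\begin{lem}\label{lem:bounds}
There is $\eps_0$ such that, for $\eps\ge\eps_0$, every solution has fourth moments bounded
in time. Given $\Theta,R_0>0$, there is $R$ such that, for $\eps\ge\eps_0$ and
$\theta\le\Theta$, the bounds
\begin{equation}\label{eq:K}
\|v\|_4+\|x\|_4\le R,\qquad |\E\tilde v^2-\theta|+|\E\tilde v^3|\le R/\eps
\end{equation}
hold in each of the following cases:
\begin{itemize}
\item[(a)] for all large $t$, whatever $f_0$;
\item[(b)] for $t\ge0$, if $f_0=\mathcal N(m,\theta)\otimes\delta_y$ with $|(m,y)|\le R_0$;
\item[(c)] for $t\ge\eps^{-1/2}$, and the first bound for $t\ge0$, if
$\int|(v,x)|^4f_0\le R_0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $(D,X)$ be the difference of two independent copies of $(v,x)$. Then
$dD=-((k+q)D+X)dt+\sqrt2\sigma\,d\hat B$ with $q\ge0$ and $\hat B$ a Brownian motion, and
$X'=bD-aX$. For $\eps\ge4L$, It\^o's formula and Young's inequality give
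$$
\tfrac d{dt}\E D^4\le-2\eps\,\E D^4+C\eps\theta^2+C\eps^{-3}\E X^4,\qquad
\tfrac d{dt}\E X^4\le-2a\,\E X^4+C_1\E D^4 .
$$
For $\eps$ large, $\max(\E D^4,a\E X^4/C_1)$ therefore decays at rate $a$ as long as it
exceeds $C\theta^2$. By Jensen's inequality this bounds $\|\tilde v\|_4+\|\tilde x\|_4$.
Next,
\begin{equation}\label{eq:mean}
m'=F(m)-3m\,\E\tilde v^2-\E\tilde v^3-y,\qquad y'=bm-ay,
\end{equation}
so $\frac12\frac d{dt}|z|^2\le C(1+\E\tilde v^4)-a|z|^2$. This proves the claims on fourth
moments.

Let $\xi$ solve $d\xi=-\eps\xi\,dt+\sigma dB$, with $\xi_0\sim\mathcal N(0,\theta)$
independent of $B$. In case (b), take $\xi_0=\tilde v_0$. Since $\tilde v-\xi$ is centred
and $F'\le L$,
$$
\tfrac12\tfrac d{dt}\|\tilde v-\xi\|_2^2\le-k\|\tilde v-\xi\|_2^2
+\|F(m+\xi)-\tilde x\|_2\,\|\tilde v-\xi\|_2 .
$$
Hence $\|\tilde v-\xi\|_2\le C/\eps+e^{-k(t-t_0)}\|\tilde v_{t_0}-\xi_{t_0}\|_2$, once the
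fourth moment bound holds from time $t_0$ on. As $\E\xi^2=\theta$ and $\E\xi^3=0$, the
Cauchy-Schwarz inequality gives the second bound in \eqref{eq:K}.
\end{proof}

Take $R_0$ so large that the ball of radius $R_0$ contains a neighbourhood of the global
attractor of $\Phi_\theta$ for every $\theta\le\Theta$. Let $\KK$ be the set of data whose
solution satisfies \eqref{eq:K} for all $t\ge0$. It is compact for $W$, forward invariant,
and every solution enters it.

\subsection{Fading memory}
Fix $\theta_0\in[0,\Theta]$ and put $\Phi=\Phi_{\theta_0}$. By \eqref{eq:mean},
\begin{equation}\label{eq:pert}
z'=\Phi(z)+h(f_t)e_1,\qquad h(f):=-3m(\E\tilde v^2-\theta_0)-\E\tilde v^3 .
\end{equation}

\begin{lem}\label{lem:memory}
Let $0<\gamma<a$. For $f_0,\bar f_0\in\KK$ set $W_0=W(f_0,\bar f_0)$ and
$$N_t=\sup_{0\le s\le t}e^{-\gamma(t-s)}|\delta z(s)|.$$
There is $C$ such that, with $\eta:=C(\eps^{-1/2}+|\theta-\theta_0|)$ and $\eps$ large,
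\begin{equation}\label{eq:memory}
|h|\le\eta,\qquad |\delta h(t)|\le\eta N_t+Ce^{-\gamma t}W_0,\qquad
W(f_t,\bar f_t)\le CN_t+e^{-\gamma t}W_0 .
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:K}. Let $d^2=\E|(\delta\tilde v,\delta\tilde x)|^2$,
so that $d(0)\le W_0$. Since $\E u=0$, $q\ge0$ and $\|q\|_2\le C$,
$$
\tfrac12(d^2)'\le-k\|u\|_2^2+C|\mu|\,\|u\|_2-\tfrac ab\|\delta\tilde x\|_2^2
\le-ad^2+C\mu^2/\eps .
$$
As $\gamma<a$, this gives $d(t)\le e^{-at}W_0+C\eps^{-1/2}N_t$. Finally,
$W(f_t,\bar f_t)\le|\delta z|+d$, and \eqref{eq:K} gives
$|\delta h|\le C(\eps^{-1}+|\theta-\theta_0|)|\mu|+Cd$.
\end{proof}

\subsection{Large noise}

\begin{prop}\label{prop:noise}
There is $\Theta$ such that, for $\eps$ large and $\theta\ge\Theta$, there is a unique
stationary solution, and every solution converges to it at rate $a/2$.
\end{prop}

\begin{proof}
Let $Q=4(L+a)$, $R_1^2=4Q/3$ and $k\ge a+Q$. On the event $\{|v|>R_1\}$ we have $q\ge Q$,
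hence $q(\mu+u)^2+(k-a)u^2\ge Q\mu^2/2$. So the right side of \eqref{eq:sync} is at most
$-a\,\E|(\delta v,\delta x)|^2$ whenever $p(t):=\Pp(|v_t|\le R_1)\le1/2$.

Let $\langle\cdot\rangle$ denote the upper limit of time averages, and assume
$\eps,\theta\ge1$. It\^o's formula for $|(v,x)|^2$ gives
$\langle\E v^4+\eps\E\tilde v^2+\E x^2\rangle\le C\sigma^2$. Now apply It\^o's formula to a
convex $\varphi\in C^2(\R)$ with $\varphi',\varphi''$ bounded and $\varphi''\ge1$ on
$[-R_1,R_1]$. It yields
$$
\sigma^2\langle p\rangle\le C\big\langle\E(|F(v)|+|x|+\eps|\tilde v|)\big\rangle
\le C(\sigma^{3/2}+\sigma\sqrt\eps),
$$
so $\langle p\rangle\le C\theta^{-1/4}$. For $\Theta$ large, the set $\{p>1/2\}$ has upper
density at most $a/(4a+4L)$. Therefore
$W(f_t,\bar f_t)\le C(f_0,\eps,\sigma)e^{-at/2}W_0$ for all $\bar f_0$. Taking
$\bar f_0=f_\tau$, $\tau\ge0$, shows that $f_t$ converges at this rate to a stationary
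solution. The same inequality gives uniqueness.
\end{proof}

From now on $\Theta$ is at least this constant, and $\theta\le\Theta$.

\subsection{The number of stationary solutions}

\begin{proof}[Proof of Theorem~\ref{th:PB}(i)]
For $|j|\le R$, let $(v^j,x^j)$ solve \eqref{eq:SDE} with $\E v$ replaced by $j$, starting
from $(j,0)$. For $k>0$ this equation is an $L^2$ contraction. So a stationary solution is
determined by its mean voltage $j$, which satisfies $|j|\le R$ and $\E v^j_t\to j$. It
suffices to prove that
\begin{equation}\label{eq:third}
\E\,\partial_j^3v^j_t\le-5/\eps\qquad(t\ge1,\ |j|\le R).
\end{equation}
Indeed, the third divided difference of $j\mapsto\E v^j_t$ at four stationary values would
then be at most $-5/(6\eps)$, while tending to $0$.

Suppose that $u'=(p-\eps)u-w+G$ and $w'=bu-aw$, with $u(0)=w(0)=0$ and a random
coefficient $p(t)\le L$. Then $|u(t)|\le\int_0^te^{-k(t-s)}(|w|+|G|)ds$. For $k\ge2b/a$ and
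$r\ge1$, Minkowski's inequality gives
\begin{equation}\label{eq:lin}
\sup_t\,(\|u\|_r+\|w\|_r)\le C\eps^{-1}\sup_t\|G\|_r .
\end{equation}
Below, $O(\cdot)$ is meant in every $L^r$, uniformly in $t$ and $j$. Let
$d\xi=-\eps\xi\,dt+\sigma dB$ with $\xi_0=0$. We apply \eqref{eq:lin} to four choices of
$u$, writing $v_i=\partial^i_jv^j$:
$$
\begin{array}{lll}
u=v^j-j-\xi,& G=F(j+\xi)-b\int_0^te^{-a(t-s)}(j+\xi_s)ds,&\text{so }v^j=O(1);\\
u=v_1-1,& G=F'(v^j)-\frac ba(1-e^{-at}),&\text{so }v_1=1+O(1/\eps);\\
u=v_2,& G=-6v^jv_1^2,&\text{so }v_2=O(1/\eps);\\
u=v_3,& G=-18v^jv_1v_2-6v_1^3,&\text{so }v_3,\ \partial_j^3x^j=O(1/\eps).
\end{array}
$$
The last equation now gives $(\E v_3)'=-\eps\,\E v_3-6+O(1/\eps)$, and \eqref{eq:third}
follows.
\end{proof}

\section{Long-time behaviour in the strong connectivity regime}\label{sec:strong}

Throughout this section, ``$\eta$ small'' means that $\eps$ is large and $\theta$ is close
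to $\theta_0$.

\subsection{Hyperbolic equilibria and cycles}

\begin{prop}\label{prop:hyp}
Let $\Gamma$ be a hyperbolic equilibrium (resp.\ cycle) of $\Phi$. There are $\gamma>0$ and
arbitrarily small closed neighbourhoods $\UU$ of $\Gamma$ such that the following holds for
$\eta$ small. There is a stationary solution (resp.\ periodic orbit) $\GG\subset\KK$ with
$\pi\GG\subset\UU$. Every solution in $\KK$ whose mean stays in $\UU$ converges at rate
$\gamma/4$ to a solution in $\GG$. If $\Gamma$ is attracting, the mean of a solution in
$\KK$ cannot leave $\UU$.
\end{prop}

\begin{proof}
In Floquet coordinates $(\phi,\rho)$, equation \eqref{eq:pert} reads
$$\phi'=1+O(|\rho|)+O(h),\qquad \rho'=A\rho+O(|\rho|^2)+O(h).$$
Here $A$ is constant and hyperbolic, the remainders are smooth, and the phase $\phi$ is
absent for an equilibrium. Let $\UU=\{|\rho^s|\le r,\ |\rho^u|\le r\}$, for norms adapted
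to the stable and unstable spaces of $A$. For $r$ small and $\eta\ll r$ we have
$\phi'\ge1/2$ in $\UU$. Moreover the mean strictly enters $\UU$ through $|\rho^s|=r$ and
strictly leaves through $|\rho^u|=r$. This proves the last claim.

Consider the data of Lemma~\ref{lem:bounds}(b) with means in the disc
$\{\phi=0,\ \rho^s=0,\ |\rho^u|\le r\}$. If all their means left $\UU$, the exit point would
give a retraction of the disc onto its boundary. So some solution in $\KK$ has its mean in
$\UU$ forever. This is Wa\.zewski's principle.

Let $f,\bar f$ be two such solutions, with the same phase at a time $t$. Lift the phases
so that $\delta\phi(t)=0$. Take $\gamma$ smaller than $a$ and than the distance from the
spectrum of $A$ to $i\R$, and put $\|u\|=\sup_{s\ge0}e^{-\gamma|s-t|}|u(s)|$. The norms of
$\delta\rho$ and $\delta\phi$ are finite, and \eqref{eq:memory} gives
$\|\delta h\|\le\eta\|\delta z\|+Ce^{-\gamma t}$. We integrate $\delta\rho^s$ from $0$,
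$\delta\rho^u$ from $+\infty$ and $\delta\phi$ from $t$, and find
\begin{align*}
\|\delta\rho\|&\le C(r+\eta)(\|\delta\rho\|+\|\delta\phi\|)+Ce^{-\gamma t},\\
\|\delta\phi\|&\le C\|\delta\rho\|+C(r+\eta)\|\delta\phi\|+Ce^{-\gamma t}.
\end{align*}
For $r+\eta$ small it follows that $N_t\le\|\delta z\|\le Ce^{-\gamma t}$. Using
\eqref{eq:memory} and shifting $\bar f$ in time, we obtain
\begin{equation}\label{eq:cauchy}
W(f_t,\bar f_{t'})\le Ce^{-\gamma t}\quad
\text{if $t\le t'$ and $f_t,\bar f_{t'}$ have the same phase.}
\end{equation}
For an equilibrium there is no phase condition, and the proof is complete.

For a cycle, let $t_j$ be the successive times at which $f$ has phase $0$. By
\eqref{eq:cauchy}, $W(f_{t_j},G_0)\le Ce^{-\gamma t_j}$ for some $G_0\in\KK$ independent of
$f$. Let $\tau$ be the first return time of $G_t$ to phase $0$. Lipschitz dependence on the
data and $\phi'\ge1/2$ give $t_{j+1}-t_j=\tau+O(e^{-\gamma t_j})$. Hence $G_\tau=G_0$ and
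$t_j=j\tau+t_\infty+O(e^{-\gamma t_j})$ for some $t_\infty$. Solutions in $\KK$ are
$1/4$-H\"older in time, with a constant depending on $\eps$, because increments over a time
$s\le1$ are $O(\sqrt s)$ in $L^{4/3}$ and bounded in $L^4$. Thus
$W(f_t,G_{t-t_\infty})=O(e^{-\gamma t/4})$.
\end{proof}

We shall use the following compactness argument twice. Let $\eps_n\to\infty$ and
$\theta_n\to\theta_0$, and let $\Omega_n$ be an $\omega$-limit set for these parameters.
Along a subsequence, $\pi\Omega_n$ converges in Hausdorff distance to a compact connected
set $\Lambda$. Since $|h|\le\eta_n\to0$, the set $\Lambda$ is invariant under $\Phi$. Each
point of $\Lambda$ is chain recurrent, because the mean of the $n$th solution returns near
it at arbitrarily late times and follows $\Phi$ up to $O(\eta_n)$ on bounded intervals.

\begin{proof}[Proof of Theorem~\ref{th:MS}]
Choose disjoint neighbourhoods $\UU_i$ of the $\Gamma_i$ by Proposition~\ref{prop:hyp}.
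Every set $\Lambda$ as above lies in one $\Gamma_i$. Hence, for $\eta$ small, every
$\omega$-limit set projects into the interior of one $\UU_i$. The proposition gives (ii).
It also gives (i), since a stationary or periodic orbit is its own limit set. For (iii),
enlarge $\KK$ and use Lemma~\ref{lem:bounds}(c). The solution is in $\KK$ at time
$\eps^{-1/2}$, by which time its mean has moved by $O(\eps^{-1/2})$. The mean then follows
$\Phi$ into $\UU_i$ in bounded time, and stays there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $L<a$, then $\Phi_\theta$ has negative divergence, hence no cycle and no homoclinic
loop. In case (a) it has a single equilibrium, a hyperbolic sink, for every $\theta$. We
conclude by Theorem~\ref{th:MS}, the compactness of $[0,\Theta]$ and
Proposition~\ref{prop:noise}. In case (b), $\Phi_0$ has two hyperbolic sinks and one saddle.

In case (c), the only equilibrium of $\Phi_0$ is a hyperbolic source, so there is a cycle.
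We recall the argument of Levinson and Smith \cite{LS}. We have
$m''+3(m^2-m_0^2)m'+P'(m)=0$, where $3m_0^2=L-a$ and $P$ is even, strictly convex and
vanishes at $\pm m_0$. On a cycle, $H=m'^2/2+P(m)$ attains its minimum where $|m|=m_0$ and
$m'\ne0$, so $H>0$. From $\oint H'/H\,dt=0$ we get
$\oint(m^2-m_0^2)dt=\oint(m^2-m_0^2)P(m)H^{-1}dt>0$. All cycles are thus hyperbolic and
attracting. As they surround the source, there is only one.
\end{proof}

\subsection{A spectral gap}
The memory in \eqref{eq:memory} fades at any rate below $a$, while $\Phi$ may contract much
faster. The next lemma shows that this can only happen on hyperbolic attractors, which we
have already treated.

\begin{lem}\label{lem:gap}
Let $\Lambda$ be a compact invariant set of $\Phi$ containing no attracting hyperbolic
equilibrium or cycle. There are $\beta\in(0,a)$ and $T>0$ such that the flow $\varphi_t$ of
$\Phi$ satisfies $\|D\varphi_{-T}\|<e^{\beta T}$ on $\Lambda$.
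\end{lem}

\begin{proof}
By the semi-uniform ergodic theorem \cite{Schr},
$\lim_TT^{-1}\log\max_\Lambda\|D\varphi_{-T}\|$ is the supremum, over ergodic measures on
$\Lambda$, of the top Lyapunov exponent of the backward flow. In the plane, ergodic
measures are carried by equilibria or cycles. A cycle in $\Lambda$ has forward exponents
$0$ and $\nu\ge0$. There are at most three equilibria. At each of them the characteristic
polynomial is $(\nu-p)(\nu+a)+b$ for some real $p$, so the eigenvalues satisfy
$$(\nu_1+a)(\nu_2+a)=b>0 .$$
At an equilibrium in $\Lambda$, one of them has nonnegative real part. If they are not
real, both do. If they are real, the identity shows that both exceed $-a$.
\end{proof}

\begin{lem}\label{lem:key}
Let $\Lambda,\beta$ be as in Lemma~\ref{lem:gap} and let $\beta<\gamma<a$. There are
$\rho,C>0$ such that the following holds for $\eta$ small. If $f_0,\bar f_0\in\KK$ and
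$z(s)$ stays within distance $\rho$ of $\Lambda$ for all $s\ge0$, then
$$
W(f_s,\bar f_s)\le Ce^{-\gamma s}\big(W_0+e^{\gamma t}|\delta z(t)|\big)\qquad(0\le s\le t).
$$
\end{lem}

\begin{proof}
We have $\delta z'=A(s)\delta z+\delta h\,e_1$, where
$A=\int_0^1D\Phi(z-\tau\delta z)d\tau$. Let $t_1$ be the last time in $[0,t]$ at which
$|\delta z|\ge\rho$, with $t_1=0$ if there is none. Since $\pi\KK$ is bounded,
$$N_t\le C_\rho\sup_{t_1\le s\le t}e^{-\gamma(t-s)}|\delta z(s)| .$$
For $\rho$ and $\eta$ small, on each subinterval of $[t_1,t]$ of length $T$, the matrix $A$
is uniformly close to $D\Phi$ along an orbit in $\Lambda$. By Lemma~\ref{lem:gap}, its
propagator therefore satisfies $\|U(s,\tau)\|\le Ce^{\beta(\tau-s)}$ for
$t_1\le s\le\tau\le t$. By \eqref{eq:memory},
$|\delta h(\tau)|\le e^{\gamma(t-\tau)}(\eta N_t+Ce^{-\gamma t}W_0)$ for $\tau\le t$. We
insert these bounds in
$$\delta z(s)=U(s,t)\delta z(t)-\int_s^tU(s,\tau)\,\delta h(\tau)e_1\,d\tau .$$
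As $\gamma>\beta$, we get $N_t\le C_\rho(|\delta z(t)|+\eta N_t+e^{-\gamma t}W_0)$. For
$\eta$ small the term $\eta N_t$ is absorbed. We conclude by \eqref{eq:memory} and
$N_s\le e^{\gamma(t-s)}N_t$.
\end{proof}

\subsection{The Poincar\'e-Bendixson alternative}

\begin{proof}[Proof of Theorem~\ref{th:PB}(ii)]
Limit sets are nonempty, compact, connected and invariant by Lemma~\ref{lem:bounds}.
Suppose that the alternative fails for limit sets $\Omega_n$ with $\eps_n\to\infty$. By
Proposition~\ref{prop:noise} we may assume that $\theta_n\to\theta_0\le\Theta$ and
$\pi\Omega_n\to\Lambda$. If $\Lambda$ contained an attracting hyperbolic equilibrium or
cycle, Proposition~\ref{prop:hyp} would give $\Omega_n=\GG$ for large $n$. So
Lemma~\ref{lem:key} applies. Fix $n$ large and write $\Omega=\Omega_n=\omega(f_0)$. After a
time shift, $f_0\in\KK$ and $z$ stays within $\rho$ of $\Lambda$. We show that the
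alternative holds for $\Omega$.

\smallskip\noindent\emph{Step 1. Planar embedding.}
Points of $\Omega$ have preimages in $\Omega$ at all negative times. Lemma~\ref{lem:key}
with $s=t\to\infty$ therefore gives $W(G,\bar G)\le C|\pi G-\pi\bar G|$ on $\Omega$. Also
$h$ is Lipschitz on $\KK$, by \eqref{eq:memory} at $t=0$. So $\Phi+(h\circ\pi^{-1})e_1$ is
Lipschitz on $\pi\Omega$, and extends to a Lipschitz field $\Psi$ on $\R^2$. The map $\pi$
conjugates the dynamics on $\Omega$ to the flow of $\Psi$ on $\pi\Omega$. By part (i),
$\Psi$ has finitely many zeros in $\pi\Omega$. Since $f_t$ approaches $\Omega$, we have
$z'(t)-\Psi(z(t))\to0$.

\smallskip\noindent\emph{Step 2. The mean keeps intersecting itself.}
Suppose that $z(t_j)=z(t_j+\tau_j)$ with $t_j\to\infty$ and $\inf\tau_j>0$.
Lemma~\ref{lem:key} with $\bar f_0=f_{\tau_j}$ gives
$W(f_s,f_{s+\tau_j})\le Ce^{-\gamma s}$ for $s\le t_j$. If $(\tau_j)$ is unbounded, a
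subsequence of $f_{\tau_j}$ converges to some $G_0\in\Omega$, and
$W(f_s,G_s)\le Ce^{-\gamma s}$ for all $s$. Otherwise,
$W(f_s,f_{s+\tau})\le Ce^{-\gamma s}$ for some $\tau>0$ and all $s$. Then $f_{i\tau}$
converges to some $G_0\in\Omega$ as $i\to\infty$, and again $W(f_s,G_s)\to0$. In both cases
$\pi\Omega$ is the $\omega$-limit set of an orbit of $\Psi$, and the classical
Poincar\'e-Bendixson theorem applies.

\smallskip\noindent\emph{Step 3. The remaining case.}
Now, for each $\tau_0>0$, we have $z(t)\ne z(t')$ whenever $t$ is large and
$t'\ge t+\tau_0$. Let $p\in\pi\Omega$ with $\Psi(p)\ne0$, and let $\ell$ be a short closed
segment centred at $p$ and transverse to $\Psi(p)$. At late times $z$ crosses $\ell$ in one
direction only. There is also $\tau_0>0$ such that the coordinate of $z$ normal to $\ell$
is strictly monotone for a time $\tau_0$ before and after each late crossing.

Let $t_1<t_2$ be consecutive late crossings. Then $z((t_2,\infty))$ does not meet
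$z([t_1,t_2])$. The latter set contains a simple arc from $z(t_1)$ to $z(t_2)$, which
coincides with the path near both ends. Together with the part of $\ell$ between these
points, the arc forms a Jordan curve. After $t_2$, the path can cross this curve only
through $\ell$, and only in one direction. As in the classical proof, the crossings are
therefore monotone along $\ell$. Every point of $\pi\Omega$ interior to $\ell$ is a limit of
crossings, so $p$ is the only such point.

Suppose that the $\alpha$- or $\omega$-limit set of an orbit in $\pi\Omega$ contains such a
point $p$. The orbit crosses the interior of $\ell$ repeatedly, always at $p$, so it is
periodic. By flow boxes it is then open and closed in the connected set $\pi\Omega$, hence
equal to it. If this never happens, all these $\alpha$- and $\omega$-limit sets are
connected sets of zeros of $\Psi$, hence single stationary solutions.
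\end{proof}

\section{Chaotic solutions}\label{sec:chaos}

We tune a single neuron so that it has a homoclinic loop. Each passage of the mean along
the loop excites a slowly damped oscillation of the covariance. The phase of this
oscillation at the next passage determines the following waiting time. The notation of this
section and of the appendix is independent of that of Sections~\ref{sec:estim}
and~\ref{sec:strong}.

\subsection{Scaling and the homoclinic loop}
Multiplying $(v,x,t)$ by $(\alpha,\alpha^3,\alpha^{-2})$ changes $(a,b,L,I,\eps,\sigma)$
into $(\alpha^2a,\alpha^4b,\alpha^2L,\alpha^3I,\alpha^2\eps,\alpha^2\sigma)$. It is
therefore enough to find, with $a=1$, an open set of $(b,L,I,\eps,\sigma)$ on which
$\eps/L$ and $\sigma/L$ are as small as we wish. We take
$$
b=1+\kappa^2\beta,\quad L=b+4\kappa^2,\quad I=3\kappa^3,\quad \eps=\kappa^2\chi,\quad
\sigma=\kappa^{5/2}s,
$$
and we shall choose $\chi$, then $\kappa$ small, then $s$ small. Let $u=v/\kappa$,
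$w=(v-x)/\kappa^2-\kappa\beta$ and $Z=(u,w)$, and take $\kappa t$ as the new time. With
$g(u)=4u-u^3+3$ and $c=(\kappa,1)$, equation \eqref{eq:SDE} becomes
\begin{equation}\label{eq:Z}
dZ=\big[(w+\kappa\beta(u+1))e_1+(g(u)-\chi\tilde u)c\big]dt+s\,c\,dB .
\end{equation}
Tildes denote centred variables, and $z=\E Z$ has first component $m$.

The field $\Phi(u,w)=(w+\kappa\beta(u+1))e_1+g(u)c$ has a saddle $z_*=(-1,0)$ with
eigenvalues $\pm1+O(\kappa)$. For $\kappa=0$ it has a homoclinic orbit $q=(q_1,q_2)$ with
$q_1''=g(q_1)$, along which $q_1$ rises from $-1$ to $1+\sqrt6$ and comes back. The
Melnikov function of the $O(\kappa)$ terms is
$$-\int g(q_1)\big(\beta(q_1+1)+g(q_1)\big)dt=\beta\int (q_1')^2dt-\int (q_1'')^2dt .$$
It has a simple zero $\beta_0>0$. By Melnikov's theorem \cite[Section 4.5]{GH}, for small
$\kappa\ge0$ there is $\beta(\kappa)$, with $\beta(0)=\beta_0$, for which $\Phi$ has a
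homoclinic orbit $q$, and both depend continuously on $\kappa$. From now on $\Phi$ is the
field with $\beta=\beta(\kappa)$, and $q$ is normalised by $q_1(0)=0<q_1'(0)$. The function
$$\psi(t)=\exp\Big(-\int_0^t\operatorname{div}\Phi(q)\Big)(-q_2',q_1')$$
solves $\psi'=-D\Phi(q)^\top\psi$. Uniformly in small $\kappa$, we have
$|q-z_*|+|\psi|\le Ce^{-|t|/2}$, and $\Phi$ has a Lipschitz constant $K\ge1$ on a fixed
large ball containing the loop.

Let $\chi>4+\beta_0$. The linearised fluctuations are governed by
$$
M(m)=\begin{pmatrix}\kappa(\beta(\kappa)+g'(m)-\chi)&1\\ g'(m)-\chi&0\end{pmatrix},
\qquad M_*=M(-1).
$$
The eigenvalues of $M_*$ are $-r/2\pm i\omega$, where $r=\kappa(\chi-1-\beta(\kappa))>0$ and
$\omega\to\omega_0:=\sqrt{\chi-1}$ as $\kappa\to0$. We take $\kappa$ so small that
\begin{equation}\label{eq:r}
9r<1/(4K).
\end{equation}
For matrices we write $A[X]=AXA^\top$. Let $U'=M(q_1)U$ with $e^{-tM_*}U(t)\to\Id$ as
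$t\to-\infty$, and let $\SS$ be the limit of $e^{-tM_*}U(t)$ as $t\to+\infty$. These limits
exist, and are reached at speed $e^{-|t|/2}$, because $e^{rt/2}e^{tM_*}$ is a bounded
group. In particular $\|U(t)U(t')^{-1}\|^2\le Ce^{-r(t-t')}$ for $t\ge t'$.

Let $S_*$ solve $M_*S_*+S_*M_*^\top+cc^\top=0$. Put $P=M(q_1)-M_*$ and
\begin{equation}\label{eq:Y}
Y(t)=U(t)\Big[\int_{-\infty}^tU^{-1}[PS_*+S_*P^\top]\Big],\qquad
D=\SS\Big[\int_\R U^{-1}[PS_*+S_*P^\top]\Big].
\end{equation}
Then $S_*+Y$ is the bounded, positive definite solution of
$S'=M(q_1)S+SM(q_1)^\top+cc^\top$. Moreover $Y(t)=O(e^{t/2})$ for $t\le0$, and
$Y(t)=e^{tM_*}[D]+O(e^{-t/2})$ for $t\ge0$. Finally, define
$$
\ell(X)=-3\int_\R\langle\psi,c\rangle\,q_1\,(U[X])_{11}\,dt,\qquad
\DD(T)=e^{rT}\ell\big(e^{TM_*}[D]\big).
$$
The function $\DD$ has the form $A_0+A_1\cos(2\omega T+\varphi_0)$. The next lemma is proved
in Appendix~\ref{app}.

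\begin{lem}\label{lem:nondeg}
There is $\chi>4+\beta_0$ such that $\min\DD<0<\max\DD$ for all small $\kappa>0$.
\end{lem}

Fix such $\chi$ and $\kappa$. Constants may now depend on them, but not on $s$. In
\eqref{eq:Z} we take $\beta=\beta(\kappa)+\vartheta s^2$, where
\begin{equation}\label{eq:tune}
\vartheta\kappa\int\psi_1(q_1+1)\,dt=3\int\langle\psi,c\rangle\,q_1\,(S_*+Y)_{11}\,dt .
\end{equation}
This is possible because $\int\psi_1(q_1+1)\to\int(q_1')^2>0$ as $\kappa\to0$. In
\eqref{eq:Z} we also allow $\beta$, $\chi$ and the coefficients $4,3$ of $g$ to be changed
by less than $s^3$. These changes are absorbed in the error terms below. As $s$ ranges over
a small interval $(0,s_0)$, we obtain an open set of parameters.

\subsection{Regular solutions}
Choose smooth coordinates $(\xi,\zeta)$ near $z_*$ in which the local stable and unstable
manifolds are $\{\xi=0\}$ and $\{\zeta=0\}$. In a small box $\{|\xi|,|\zeta|\le\rho\}$, the
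components of $\Phi$ satisfy $\partial_\xi\Phi^\xi\ge1/2$ and
$\partial_\zeta\Phi^\zeta\le-1/2$. The loop leaves the box at $q(-t_-)=(\rho,0)$ and comes
back at $q(t_+)=(0,\rho)$.

For $\xi_0\in[-\rho,\rho]$, start \eqref{eq:Z} at time $t_+$ from the Gaussian law with
covariance $s^2(S_*+Y(t_+))$ and with mean $(\xi_0,\rho)$ in box coordinates. Let $t_j-t_-$,
$j\ge1$, be the successive exit times of $z$ from the box. Put $t_0=0$,
$T_j=t_j-t_{j-1}$ and $\TT=\log(1/s)$. We call the solution \emph{$n$-regular} if its first
$n$ exits are through $\xi=\rho$ and
$$T_1,\dots,T_n\in J:=[9\TT,\ 9\TT+3\pi/\omega].$$
Every solution is $0$-regular. Let $S=s^{-2}\operatorname{Cov}(Z)$.

\begin{lem}\label{lem:closure}
Let $\rho$, and then $s$, be small. Up to its $(n+1)$th exit, an $n$-regular solution
satisfies, uniformly in $n$, $\E|\tilde Z|^4\le Cs^4$ and
\begin{align}
z'&=\Phi(z)+s^2\big(\vartheta\kappa(m+1)e_1-3mS_{11}c\big)+O(s^3),\label{eq:z}\\
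S'&=M(m)S+SM(m)^\top+cc^\top+O(s).\label{eq:S}
\end{align}
After each of its first $n$ exits, $z$ follows the loop and re-enters through $\zeta=\rho$.
Exits are transversal and occur only through $\xi=\pm\rho$.
\end{lem}

\begin{proof}
Let $p(\tilde u)=\chi\tilde u-g(\tilde u-1)=\tilde u(\chi-1-3\tilde u+\tilde u^2)$, so that
$p/\tilde u\ge\chi-13/4>\beta(\kappa)$. We use the Lur'e type function
$$V=\int_0^{\tilde u}p+\tfrac12\tilde w^2-\nu\tilde u\tilde w .$$
For small $\nu>0$, it is comparable to $\tilde u^2+\tilde u^4+\tilde w^2$, and
$V+|\nabla V|^2\le C(p^2+\tilde w^2)$. Its derivative along the field
$(\tilde w+\kappa\beta(\kappa)\tilde u)e_1-pc$ is
$$
-\kappa p\big(p-\beta(\kappa)\tilde u\big)-\nu\tilde w^2
+\nu\big(\tilde up+\kappa p\tilde w-\kappa\beta(\kappa)\tilde u\tilde w\big)
\le-c_1(p^2+\tilde w^2),
$$
with $c_1>0$, if $\nu$ is small enough. We have
$\E g(u)-g(m)=-3m\E\tilde u^2-\E\tilde u^3$. So, while $m$ is bounded, the drift of
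$\tilde Z$ differs from this field by a vector whose squared length is at most
$C((m+1)^2+s^4)V+C(\E V)^2$. Also $|\nabla^2V|\le C(1+V)$ and $|\nabla V|^2\le C(V+V^2)$.
By It\^o's formula, $Q=\E V^2$ satisfies
\begin{equation}\label{eq:Q}
Q'\le\big(-c_0+C_0(m+1)^2\big)Q+Cs^4\qquad\text{as long as }Q\le s^3,
\end{equation}
with $c_0>0$. Choose $\rho$ so that $C_0(m+1)^2\le c_0/4$ in the box.

Initially $Q\le Cs^4$. As long as $Q\le s^3$, we have $z'=\Phi(z)+O(s^{3/2})$. The faces
$\zeta=\pm\rho$ are then strictly entering and the faces $\xi=\pm\rho$ are strictly
exiting. At each of the first $n$ exits $|\zeta|\le Cs^{3/2}$, so $z$ follows the loop and
re-enters after a bounded time. These excursions are at least $8\TT$ apart. Hence the
integral of the coefficient in \eqref{eq:Q} over any $[t',t]$ is at most $C-c_0(t-t')/2$.
This gives $Q\le Cs^4$, and the bootstrap closes. The remaining error terms in \eqref{eq:z}
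and in $s^2\times$\eqref{eq:S} are $O(\E V^{3/2}+s^3)=O(s^3)$.
\end{proof}

\subsection{The next waiting time}

\begin{lem}\label{lem:split}
Let $s$ be small and $n\ge1$. Consider an $n$-regular solution for which $\DD(T_n)$ is
$\max\DD$ or $\min\DD$. Then $T_{n+1}<9\TT$. The $(n+1)$th exit is through one fixed face
$\xi=\pm\rho$ in the first case, and through the opposite face in the second.
\end{lem}

\begin{proof}
\emph{Step 1. The mean.}
By \eqref{eq:z}, $z'=\Phi(z)+O(s^2)$. During the stay in the box that precedes the $j$th
exit, $j\le n$, we integrate $\xi$ backward and $\zeta$ forward, and find
$$|\xi(t)|\le Ce^{-(t_j-t)/2}+Cs^2,\qquad|\zeta(t)|\le Ce^{-(t-t_{j-1})/2}+Cs^2 .$$
Thus $\xi=O(s^2)$ before the midpoint of $[t_{j-1},t_j]$, and $\zeta=O(s^2)$ after it. We
compare the other coordinate with that of $q$, by the same contractions, and use Gronwall's
lemma outside the box. This gives
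\begin{equation}\label{eq:shadow}
z(t_j+t)=q(t)+O(s^2)
\end{equation}
on $[-T_j/2,T_{j+1}/2]$ for $1\le j<n$, on $[t_+,T_1/2]$ for $j=0$, and on $[-T_n/2,0]$ for
$j=n$. Put $\Delta(t)=z(t_n+t)-q(t)$ and $\tau=\TT/(2K)$. Gronwall's lemma gives
$|\Delta|\le Cs^{3/2}$ on $[-T_n/2,\tau]$. In particular the $(n+1)$th exit occurs after
$t_n+\tau$.

\smallskip\noindent\emph{Step 2. The covariance.}
On these intervals, \eqref{eq:S} shows that $E_j(t)=S(t_j+t)-S_*-Y(t)$ solves
$$E_j'=M(q_1)E_j+E_jM(q_1)^\top+O(s).$$
The $E_j$ are bounded and $E_0(t_+)=0$. The decay of the propagator therefore gives
$E_{n-1}(T_n/2)=O(s^{9r})$. By the asymptotics of $Y$,
$$E_n(-T_n/2)=e^{T_nM_*/2}[D]+O(s^{9r}).$$
Since $U(-T_n/2)^{-1}=(\Id+O(s^2))e^{T_nM_*/2}$, we obtain on $[-T_n/2,\tau]$
$$E_n(t)=U(t)[X]+O(s),\qquad X=e^{T_nM_*}[D]+O(s^{27r/2}).$$

\smallskip\noindent\emph{Step 3. The splitting.}
By \eqref{eq:z} and the two previous steps, on $[-T_n/2,\tau]$,
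$$
\langle\psi,\Delta\rangle'=s^2\Big\langle\psi,\ \vartheta\kappa(q_1+1)e_1
-3q_1\big(S_*+Y+U[X]\big)_{11}c\Big\rangle+O(s^3|\psi|).
$$
We integrate. The boundary term at $-T_n/2$ is $O(s^4)$. Extending the integral to $\R$
costs $O(s^2e^{-\tau/2}+s^3)$, and $e^{-\tau/2}=s^{1/(4K)}$. By \eqref{eq:tune}, only
$\ell(X)$ survives. As $e^{-rT_n}$ is comparable to $s^{9r}$, condition \eqref{eq:r} gives
$$
\langle\psi(\tau),\Delta(\tau)\rangle=s^2\big(\ell(X)+O(s^{1/(4K)})\big)
=s^2e^{-rT_n}\big(\DD(T_n)+o(1)\big).
$$
Both $\nabla\xi(q(\tau))$ and $\psi(\tau)$ are nonzero and orthogonal to $q'(\tau)$. So
$\nabla\xi(q(\tau))=\varsigma\psi(\tau)$, where $\varsigma$ has a fixed sign and
$|\varsigma|\ge e^{\tau/2}/C$. Hence
$$\xi(t_n+\tau)=\varsigma\,s^2e^{-rT_n}\big(\DD(T_n)+o(1)\big)+O(s^3).$$
By \eqref{eq:r} and Lemma~\ref{lem:nondeg}, this has the sign of $\varsigma\DD(T_n)$ and is
much larger than $s^2$ in absolute value. From then on
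$|\xi|'\ge|\xi|/2-Cs^2\ge|\xi|/3$. So $z$ exits on that side within a further time $6\TT$.
Since $\tau\le\TT/2$, we get $T_{n+1}<9\TT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
Choose $J_0\subset J$ of length $\pi/(2\omega)$, with endpoints at a maximum and a minimum
of $\DD$, such that $J_1=J_0+\pi/\omega\subset J$. Given $(i_j)$, we construct nested
compact intervals $I_n$ of values of $\xi_0$ with two properties:
\begin{itemize}
\item[(1)] on $I_n$, the solution is $n$-regular and $T_j\in J_{i_j}$ for $j\le n$;
\item[(2)] at the two endpoints of $I_n$, $T_{n+1}<9\TT$ and the $(n+1)$th exits are
through opposite faces.
\end{itemize}
The interval $I_0=[-\rho,\rho]$ qualifies. On $I_n$, put $\Xi=\pm1/T_{n+1}$ if the
$(n+1)$th exit is through $\xi=\pm\rho$, and $\Xi=0$ if there is no such exit. Solutions
depend continuously on $\xi_0$ and exits are transversal, so $\Xi$ is continuous. By (2),
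it takes a negative value and a value larger than $1/(9\TT)$. Hence it maps some
subinterval $I_{n+1}$ onto $\{1/T:T\in J_{i_{n+1}}\}$, endpoints to endpoints. Property (1)
holds on $I_{n+1}$, and (2) follows from Lemma~\ref{lem:split}.

For $\xi_0\in\bigcap I_n$ we have $T_j\in J_{i_j}$ for all $j$. By \eqref{eq:shadow}, the
upcrossings of $0$ by $m$ occur at times $t_j+O(s^2)$, $j\ge1$, with slopes bounded below.
The first assertion follows after slightly enlarging $J_0,J_1$, shifting the index by one
and undoing the scaling.

All these orbits have uniformly bounded fourth moments, so the closure of their union is
compact and forward invariant. If two of the means remain close enough up to time
$10\TT n$, their upcrossing times are close, and their first $n-1$ symbols agree. The
topological entropy is therefore positive. Finally, take a sequence with arbitrarily long
runs of each symbol. Its $\omega$-limit set contains an orbit with all waiting times in
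$J_0$ and another with all waiting times in $J_1$, so it is not a periodic orbit. Each orbit
in it has a transversal upcrossing in every time interval of length $10\TT$, so none is
stationary.
\end{proof}

\section{Open problems}\label{sec:open}

The threshold $\eps^*$ comes from a compactness argument and is not explicit. We do not
know whether it can be chosen independently of $a$ and $b$. Theorem~\ref{th:chaos} does not
decide this, since $\eps/L$ is small in our example. We also do not know whether the chaotic
set can be attracting. Finally, our convergence results are in Wasserstein distance, and we
have not pursued the weighted $L^2$ norms used in \cite{MQT}.

\appendix
\section{Nondegeneracy of the splitting}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
\emph{Step 1. The limit $\kappa\to0$.}
Solving the equation for $S_*$ gives
$$
(S_*)_{12}=\frac1{2\omega_0^2},\quad (S_*)_{11}=\frac{\omega_0^{-2}+\kappa^2}{2r},\quad
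(S_*)_{22}=\omega_0^2(S_*)_{11}+O(\kappa).
$$
Hence $2rS_*\to S_0:=\operatorname{diag}(\omega_0^{-2},1)$. By the uniform exponential
bounds and dominated convergence, $U$, $\SS$ and $\ell$ converge to their values at
$\kappa=0$, which we use from now on. At $\kappa=0$ we have $M_*S_0+S_0M_*^\top=0$, so
$U^{-1}[PS_0+S_0P^\top]=-(U^{-1}[S_0])'$. By \eqref{eq:Y}, $2rD\to\SS[S_0]-S_0$.

Let $\Omega=\chi-g'(q_1)$ and $N=U[X]$. At $\kappa=0$ we have
$\langle\psi,c\rangle=q_1'$, $\Omega'=6q_1q_1'$ and
$(\Omega N_{11}+N_{22})'=\Omega'N_{11}$. So $\ell(X)$ is $-\frac12$ times the total
increment of $\Omega N_{11}+N_{22}$. We pass to the coordinates
$(\omega_0\tilde u,\tilde w)$. There $S_0=\Id$, $e^{TM_*}$ is a rotation $R_T$ of angle
$-\omega_0T$, $\det\SS=1$, and $\ell(X)=-\frac12\tr((\SS^\top\SS-\Id)X)$. Therefore, locally
uniformly in $T$,
$$
2r\DD(T)\longrightarrow-\tfrac12\tr\big((\SS^\top\SS-\Id)\,R_T[\SS\SS^\top-\Id]\big).
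$$
If $\SS$ is not a rotation, $\SS^\top\SS$ and $\SS\SS^\top$ have eigenvalues $\alpha>1$ and
$1/\alpha$. As $T$ varies, the trace takes the two values
$$(\alpha-1)^2+(\alpha^{-1}-1)^2>0\qquad\text{and}\qquad2(\alpha-1)(\alpha^{-1}-1)<0 .$$
It remains to find $\chi>4+\beta_0$ for which $\SS$ is not a rotation.

\smallskip\noindent\emph{Step 2. The loop reflects.}
At $\kappa=0$, the system defining $U$ is the Schr\"odinger equation
$$-\tilde u''+\mathcal V\tilde u=\omega_0^2\tilde u,\qquad\mathcal V=3(1-q_1^2).$$
The potential is smooth, decays exponentially and does not depend on $\chi$. If $\SS$ is a
rotation, the solution equivalent to $e^{i\omega_0t}$ at $-\infty$ is equivalent to a
multiple of $e^{i\omega_0t}$ at $+\infty$. So the reflection coefficient vanishes at
$\omega_0$. This coefficient is real analytic in $\omega_0>0$. If $\SS$ were a rotation for
all large $\chi$, it would vanish identically.

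A smooth, rapidly decaying real potential with zero reflection coefficient equals
$-4\sum_j k_j\phi_j^2$, where $-k_j^2$, $k_j>0$, are its eigenvalues and $\phi_j$ its real
normalised eigenfunctions \cite{GGKM,DT}. Such a potential is nonpositive. But
$\mathcal V(0)=3$, a contradiction.
\end{proof}

\end{document}
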